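\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\def\mbf#1{{\mathbf{#1}}}
\def\N{{\mathbb N}}
\def\BK{{\mathbb K}}
\def\CH{{\mathcal H}}
\def\CG{{\mathcal G}}
\def\Sym{{\mathfrak S}}

\title[The universal bound for $q$-harmonics]
{A short proof of the universal dimension bound for $q$-harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bergeron, Garsia and Wallach
that, for every $q$, the space of $q$-harmonics in $n$ variables has dimension
at most $(n+1)!$. It uses Taylor's formula at the point $(1,\ldots,1)$ and one
generating function identity.
\end{abstract}

\maketitle
{\parskip=0pt\footnotesize\tableofcontents}
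\parskip=8pt

\section{Introduction}
Let $\BK$ be a field of characteristic zero, let $\mbf{x}=x_1,\ldots,x_n$, and
write $\partial_i$ for differentiation with respect to $x_i$. One of the basic
objects in the invariant theory of the symmetric group $\Sym_n$ is its space of
{\em harmonic polynomials}. These are the elements of $\BK[\mbf{x}]$ killed by
all the generalized Laplacians
$$
   \nabla_k:=\partial_1^k+\partial_2^k+\cdots+\partial_n^k,\qquad k\geq 1,
$$
or equivalently by the first $n$ of them. By a classical theorem
(see~\cite{chevalley,steinberg}), this space carries the regular representation
of $\Sym_n$, and so has dimension $n!$.

We are concerned with the deformation of this system given, for $q\in\BK$, by
the operators
\begin{equation}\label{def_D}
   D_{k;q}:=\sum_{i=1}^n\big(q\,x_i\,\partial_i^{k+1}+\partial_i^k\big).
\end{equation}
The elements of
$$
   \CH_{\mbf{x};q}:=\{f\in\BK[\mbf{x}]\ |\ D_{k;q}\,f=0\ \text{ for all }k\geq1\}
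$$
are called {\em $q$-harmonics}. Since $\BK$ is arbitrary, $q$ may be a real or
complex number, or a formal parameter. Our aim is to give a short and
self-contained proof that $\dim\CH_{\mbf{x};q}\leq(n+1)!$, with no restriction
on $q$. The idea is that, when a $q$-harmonic is expanded around
$(1,\ldots,1)$, its term of lowest degree satisfies the classical equations
$\nabla_k\,g=0$ for $k\geq2$. Losing the equation with $k=1$ costs a factor
$n+1$.

\section{Earlier work on $q$-harmonics}
Hivert and Thi\'ery~\cite{hivert_thiery} defined $q$-harmonics in order to
interpolate between the classical case $q=0$ and Wood's hit problem for the
rational Steenrod algebra~\cite{wood}, which corresponds to $q=1$. Extending a
conjecture of Wood, they predicted that the dimension remains $n!$ except at
certain negative rational values of $q$. We refer to D'Adderio and
Moci~\cite{dadderio_moci} for these singular values, and to
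Dotsenko~\cite{dotsenko} for a recently announced solution of the rational hit
problem by means of twisted de Rham complexes.\footnote{We have seen only
excerpts of \cite{dotsenko}, and use nothing from it.} The dimension can indeed
exceed $n!$. For instance, when $n=2$ and $q=-1$, the three polynomials
$$
   1,\qquad x_1-x_2,\qquad x_1^2-x_2^2
$$
are $q$-harmonic.

The bound $(n+1)!$, which covers the singular values as well, is due to
Bergeron, Garsia and Wallach~\cite[Section~9]{bgw}, and theirs is the only
earlier proof of it that we know. It has three stages. First, the
Nullstellensatz and the Cohen--Macaulay property are used to decide when
weighted power sums form a regular sequence. Next, this is applied to the
symbols of the $D_{k;q}$, over the field $\BK(\mbf{x})$, to get an expansion
theorem for differential operators with rational coefficients. Finally, these
expansions are differentiated repeatedly, with control of their denominators, to
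show that a $q$-harmonic is determined by $(n+1)!$ of its derivatives at a
sufficiently general point.

We keep from~\cite{bgw} the plan of determining a $q$-harmonic by derivatives at
one point. However, we fix the point at the outset and look only at the lowest
term there, and this makes all three stages unnecessary. Passing to lowest terms
is a standard device, studied systematically by de Boor and
Ron~\cite{deboor_ron}.

\section{Dropping the first Laplacian}\label{sec_constant}
We begin with a system that has constant coefficients. Set
$$
   \CG:=\{g\in\BK[\mbf{x}]\ |\ \nabla_2\,g=\nabla_3\,g=\cdots=\nabla_{n+1}\,g=0\}.
$$
It is convenient to treat the missing operator as one more derivative. Thus we
put $\partial_0:=\nabla_1$ and, for $\mbf{r}=(r_0,r_1,\ldots,r_n)\in\N^{n+1}$,
$$
   \partial^{\mbf{r}}:=\partial_0^{r_0}\,\partial_1^{r_1}\cdots\partial_n^{r_n}.
$$
Call $\mbf{r}$ {\em reduced} if $r_i\leq n-i$ for all $0\leq i\leq n$. There are
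exactly $(n+1)!$ reduced vectors.

The dimension of $\CG$ is already known, because $n$ consecutive power sums form
a regular sequence (Conca, Krattenthaler and Watanabe~\cite{ckw}; see
also~\cite{bgw}). We do not need that result. The direct argument below adapts
the classical derivation of Artin's monomial basis for the coinvariants of
$\Sym_n$ (compare~\cite[Section~1.2]{sturmfels}).

\begin{prop}\label{prop_constant}
If $g\in\CG$ is nonzero, then $(\partial^{\mbf{r}}g)(\mbf{0})\neq0$ for some
reduced $\mbf{r}$.
\end{prop}

\begin{proof}[\bf Proof.]
The space $\CG$ is closed under differentiation, so we may regard
$\partial_0,\ldots,\partial_n$ as commuting operators on $\CG$. There
$\nabla_2,\ldots,\nabla_{n+1}$ vanish. Hence, as formal power series in $t$,
$$
   \prod_{j=1}^n(1-t\,\partial_j)
   =\exp\Big(-\sum_{k\geq1}\nabla_k\,\frac{t^k}{k}\Big)
   \equiv \exp(-t\,\partial_0) \pmod{t^{n+2}}.
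$$
Fix $0\leq i\leq n$ and divide by the first $i$ factors of the product:
$$
   \prod_{j=i+1}^n(1-t\,\partial_j)
   \equiv \exp(-t\,\partial_0)\prod_{j=1}^{i}\frac{1}{1-t\,\partial_j}
   \pmod{t^{n+2}}.
$$
The left-hand side has degree at most $n-i$ in $t$. Taking the coefficient of
$t^{n-i+1}$, we find that on $\CG$
\begin{equation}\label{relation}
   \sum_{s_0+\cdots+s_i=n-i+1}\frac{(-1)^{s_0}}{s_0!}\,
   \partial_0^{s_0}\cdots\partial_i^{s_i}=0.
\end{equation}
This expresses $\partial_i^{\,n-i+1}$ as a linear combination (empty when $i=0$)
of monomials in $\partial_0,\ldots,\partial_i$ with a smaller exponent of
$\partial_i$. So whenever $r_i>n-i$, the operator $\partial^{\mbf{r}}$ is a
linear combination of monomials for which $(r_n,\ldots,r_1,r_0)$ is
lexicographically smaller. By induction, every $\partial^{\mbf{r}}$ acts on
$\CG$ as a linear combination of reduced ones. A nonzero polynomial has some
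derivative that does not vanish at the origin, and the proposition follows.
\end{proof}

\section{Lowest terms and the dimension bound}\label{sec_bound}
We are now ready for the theorem of Bergeron, Garsia and Wallach. We obtain it
with an explicit point, $\mbf{1}=(1,\ldots,1)$, and an explicit list of
derivatives, both independent of $q$.

\begin{theo}\label{thm_main}
For every $q\in\BK$, the linear map
\begin{equation}\label{evaluation}
   \CH_{\mbf{x};q}\longrightarrow\BK^{(n+1)!},\qquad
   f\longmapsto\big((\partial^{\mbf{r}}f)(\mbf{1})\big)_{\mbf{r}\ \mathrm{reduced}}
\end{equation}
is injective. In particular, $\dim\CH_{\mbf{x};q}\leq(n+1)!$.
\end{theo}

\begin{proof}[\bf Proof.]
Let $f$ be a nonzero $q$-harmonic. Pass to the variables $y_i=x_i-1$, which
leaves the $\partial_i$ unchanged, and write
$$
   f=g(\mbf{y})+(\text{terms of degree $>d$ in }\mbf{y}),
$$
with $g\neq0$ homogeneous of degree $d$. We claim that $g\in\CG$. In the new
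variables, (\ref{def_D}) reads
\begin{equation}\label{shift}
   D_{k;q}=q\,\nabla_{k+1}
      +\sum_{i=1}^n\big(q\,y_i\,\partial_i^{k+1}+\partial_i^k\big).
\end{equation}
The first term lowers degrees by $k+1$, and the sum lowers them by $k$. The
component of degree $d-k-1$ of the equation $D_{k;q}f=0$ is therefore
$$
   q\,\nabla_{k+1}\,g=0.
$$
Taking $k=1,\ldots,n$ proves the claim for $q\neq0$. For $q=0$ we have
$\nabla_kf=0$ for all $k\geq 1$, hence $\nabla_k\,g=0$, and the claim holds
again.

Proposition~\ref{prop_constant} now gives a reduced $\mbf{r}$ with
$(\partial^{\mbf{r}}g)(\mbf{0})\neq0$. The operator $\partial^{\mbf{r}}$ is
homogeneous, so its order must be $d$. The terms of $f$ of degree $>d$ then
contribute nothing to $\partial^{\mbf{r}}f$ at $\mbf{y}=\mbf{0}$, and we get
$$
   (\partial^{\mbf{r}}f)(\mbf{1})=(\partial^{\mbf{r}}g)(\mbf{0})\neq0.
$$
Thus $f$ is not in the kernel of (\ref{evaluation}).
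\end{proof}

\section{Further considerations}
We close with two by-products of the argument. The first concerns the more
general operators
$$
   D_k=\sum_{i=1}^n\big(a_i\,x_i\,\partial_i^{k+1}+b_{i,k}\,\partial_i^k\big),
   \qquad 1\leq k\leq n,
$$
with all $a_i$ nonzero and the $b_{i,k}$ arbitrary. In the variables
$y_i=x_i-1/a_i$, each $D_k$ is the sum of $\nabla_{k+1}$ and an operator that
lowers degrees by $k$, as in (\ref{shift}). The proof of Theorem~\ref{thm_main}
therefore shows that the common polynomial zeros of $D_1,\ldots,D_n$ form a
space of dimension at most $(n+1)!$. This applies to the tilde-harmonics
($a_i=1$, $b_{i,k}=0$) and the hat-harmonics ($a_i=1$, $b_{i,k}=k+1$)
of~\cite{bgw}.

The second comes from the fact that $\mbf{1}$, unlike a general point, is fixed
by $\Sym_n$. Together with the classical theorem recalled in the introduction,
which has not been used so far, this refines the bound to one on multiplicities.

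\begin{coro}
For every $q\in\BK$, the $\Sym_n$-module $\CH_{\mbf{x};q}$ embeds in the direct
sum of $n+1$ copies of the regular representation. Each of its homogeneous
components embeds in a single copy.
\end{coro}

\begin{proof}[\bf Proof.]
Let $V$ be a submodule of $\CH_{\mbf{x};q}$, and let $V_d$ consist of its
elements with no term of degree $<d$ in the variables $y_i=x_i-1$. By the proof
of Theorem~\ref{thm_main}, taking the term of degree $d$ embeds the
$\Sym_n$-module $V_d/V_{d+1}$ in the degree $d$ component of $\CG$. By Maschke's
theorem, $V\simeq\bigoplus_d V_d/V_{d+1}$ embeds in $\CG$.

Let $\CG_j$ be the kernel of $\nabla_1^{\,j}$ on $\CG$. Then $\CG_0=0$, and
$\CG_{n+1}=\CG$ by the case $i=0$ of (\ref{relation}). Moreover $\nabla_1^{\,j}$
embeds $\CG_{j+1}/\CG_j$ in $\CG_1$, which is the space of classical harmonics
and so carries the regular representation. Maschke's theorem now gives the first
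assertion.

If $V$ is the component of degree $m$ of $\CH_{\mbf{x};q}$, then Euler's
identity for $f\in V$ reads
$$
   \Big(\nabla_1+\sum_{i=1}^n y_i\,\partial_i\Big)f=m\,f.
$$
For $f\in V_d$ with degree $d$ term $g$, the component of degree $d-1$ of this
identity is $\nabla_1\,g=0$. Hence $V$ embeds in $\CG_1$, which gives the second
assertion.
\end{proof}

\end{document}
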